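# Sharp critical mass, mass quantization and critical-norm blow-up for the time–space fractional Keller–Segel equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Wang proved global existence for the time–space fractional Keller–Segel equation when the data are small in the critical space $L^{p_c}$. We obtain their decay estimate for nonnegative solutions without smallness, over their whole parameter range. If $p_c=1$, a solution with $L^1$ data is global if and only if its mass is at most an explicit constant $M_c$, which is $8\pi$ in the plane. A solution of larger mass forms Dirac masses of size exactly $M_c$. If $p_c>1$, any bound on the critical norm prevents blow-up.

## 1. Introduction

Let $n\ge2$, $0<\beta<1$, $1<\alpha\le2$, $1<\gamma\le n$ and $\chi>0$. Write $\partial_t^\beta$ for the Caputo derivative and $A=(-\Delta)^{\alpha/2}$. We study
$$\partial_t^\beta\rho+A\rho+\nabla\cdot(\rho B(\rho))=0,\qquad B(\rho)(x)=-\chi\int_{\mathbb R^n}\frac{x-y}{|x-y|^{n-\gamma+2}}\rho(y)\,dy,\tag{1.1}$$
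with initial value $\rho_0$ of mass $M=\int\rho_0$. Put
$$a=\alpha+\gamma-2,\qquad p_c=n/a,\qquad M_c=2n/\chi .$$
The scaling $\rho\mapsto\ell^a\rho(\ell^{\alpha/\beta}t,\ell x)$ preserves (1.1) and the $L^{p_c}$ norm. One has $p_c\ge1$, with equality exactly when $\alpha=2$ and $\gamma=n$. The planar Keller–Segel equation with memory is the case $n=\alpha=\gamma=2$, $\chi=1/(2\pi)$, where $M_c=8\pi$.

### Previous results

Li, Liu and Wang [1] proved the following.

* Local existence holds in $L^p$ for suitable $p>p_c$, and finite-time blow-up forces $\limsup\|\rho(t)\|_p=\infty$ (Theorem 4.1).
* Data small in $L^{p_c}$ give global solutions obeying (1.4) below (Theorem 4.2). This requires $p\in[\frac n{n-\alpha+1},\frac n{\gamma-1})$, an interval that is empty when $p_c=1$.
* Large concentrated data blow up. If $p_c=1$, so do all data with $M>M_c$ and finite second moment (Theorem 6.1).

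Li and Liu [2] constructed global planar weak solutions of small mass. Later work on time-fractional chemotaxis treats small data in Besov–Morrey spaces [3, 4], small data for the fully parabolic system [5], logistic damping [6], and local theory in weak Herz spaces [7]. To my knowledge, every previous global existence theorem for (1.1) assumes smallness, and neither the threshold nor the structure of singularities was known.

For $\beta=1$, the $8\pi$ threshold was established in [8, 9], and for general $L^1$ data by Wei [10]. See [11] for the logarithmic kernel in other dimensions. Collapse and its quantization in two dimensions are due to Senba and Suzuki [12] and Suzuki [13]. The usual free-energy argument does not transfer to $\beta<1$: the Caputo chain rule is only an inequality, and it has the wrong sign for the concave interaction energy.

### New results

Fix $p$ with
$$p>p_c,\qquad \frac{2n}{n+\gamma-1}\le p<\frac n{\gamma-1},\tag{1.2}$$
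and put $\kappa=a-n/p\in(0,\alpha-1)$ and $\theta=\beta\kappa/\alpha\in(0,\frac12)$. Our standing assumptions are:

* if $p_c>1$, then $0\le\rho_0\in L^1\cap L^p$;
* if $p_c=1$, then $p=\frac{2n}{2n-1}$, so $\theta=\beta/4$, and only $0\le\rho_0\in L^1$ is assumed.

Let $S(t)=E_\beta(-t^\beta A)$ and $R(t)=t^{\beta-1}E_{\beta,\beta}(-t^\beta A)$ be the Mittag-Leffler solution operators, and write $F=\rho B(\rho)$. A *solution* on $[0,T)$ is a function $\rho\in C((0,T);L^p)$ such that $t^\theta\|\rho(t)\|_p\to0$ as $t\to0$ and
$$\rho(t)=S(t)\rho_0-\int_0^t\nabla\cdot R(t-s)F(s)\,ds.\tag{1.3}$$
There is a unique maximal solution, with lifespan $T^*$. For data in $L^1\cap L^r$, $p\le r<\infty$, it is the mild solution of [1], with the same lifespan (Proposition 2.1).

**Theorem 1 (decay without smallness).** *Let $N<\infty$ be arbitrary if $p_c>1$, and let $N<M_c$ if $p_c=1$. There is $C(N)$ such that every solution with $\|\rho(t)\|_{p_c}\le N$ on $[0,T)$ satisfies*
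$$\|\rho(t)\|_p\le C(N)\,t^{-\frac{n\beta}\alpha(\frac1{p_c}-\frac1p)}=C(N)\,t^{-\theta},\qquad0<t<T.\tag{1.4}$$
*In particular, if $p_c>1$ and $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|\rho(t)\|_{p_c}=\infty$.*

Write $e_r=n(1-1/r)$.

**Theorem 2 (sharp threshold).** *Let $p_c=1$ and $0\le\rho_0\in L^1(\mathbb R^n)$. Then*
$$T^*=\infty\iff M\le M_c.$$
*If $0<M<M_c$, $1\le r<\infty$ and $e_r<2$, then $\|\rho(t)\|_r\le C(M,r)\,t^{-\beta e_r/2}$ for all $t>0$. A lower bound of the same order holds for large $t$.*

**Theorem 3 (quantization).** *Let $p_c=1$ and $T^*<\infty$. As $t\uparrow T^*$, $\rho(t)$ converges narrowly to*
$$M_c\sum_{i=1}^k\delta_{x_i}+f,$$
*where $k\ge1$, the $x_i$ are distinct, $0\le f\in L^1$ and $f\ne0$. Moreover, $(T^*-t)^{\beta e_r/2}\|\rho(t)\|_r\to\infty$ for every $r>1$, so blow-up is faster than self-similar.*

No symmetry, moment or entropy condition is imposed. For $p_c>1$, the hypothesis of Theorem 1 must concern the solution rather than the data, since large data can blow up. The constants $C(N)$ come from compactness and are not explicit.

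The proofs use the fact that, with memory, a nonnegative solution that is small now was also small in the past. Combining rescaling with backward uniqueness follows the strategy of Escauriaza, Seregin and Šverák [14]. We also use the symmetrization of [12] and Moser's logarithmic test function.

## 2. Preliminaries

Constants may depend on $n,\alpha,\beta,\gamma,\chi,p$. We write $D_\ell(x)$ for a ball, $D_\ell=D_\ell(0)$, $\langle x\rangle=1+|x|$ and $g(t)=t^{\beta-1}/\Gamma(\beta)$.

### Linear estimates

Let $P_\ell=e^{-\ell^\alpha A}$, with kernel $G_\ell=\ell^{-n}G(\cdot/\ell)$. The function $G$ is positive, all its derivatives lie in $L^1\cap L^\infty$, and
$$G+|\nabla G|+|\nabla^2G|+|AG|\le C\langle x\rangle^{-n-1}.\tag{2.1}$$
For $\alpha<2$ this follows from the bound $G\le C\langle x\rangle^{-n-\alpha}$ of [15], the radial identity $\nabla G^{(n)}=-2\pi x\,G^{(n+2)}$ between dimensions, and $\alpha AG=nG+x\cdot\nabla G$.

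We use the standard subordination formulas (see, e.g., [4, §2])
$$S(t)=\int_0^\infty W(\tau)e^{-\tau t^\beta A}d\tau,\qquad R(t)=\beta t^{\beta-1}\int_0^\infty\tau W(\tau)e^{-\tau t^\beta A}d\tau.\tag{2.2}$$
Here $W\ge0$ and $\int\tau^\nu W=\Gamma(1+\nu)/\Gamma(1+\beta\nu)$ for $\nu>-1$. For $1\le r\le s\le\infty$, $e=n(\frac1r-\frac1s)$ and $j=0,1$, they give
$$\|S(t)\|_{r\to s}\le Ct^{-\beta e/\alpha}\ \ (e<\alpha),\qquad\|\nabla^jR(t)\|_{r\to s}\le Ct^{\beta-1-\beta(j+e)/\alpha}\ \ (j+e<2\alpha).\tag{2.3}$$

By the Hardy–Littlewood–Sobolev (HLS) inequality, $\|B(v)\|_b\le C\|v\|_p$, where $n/b=\alpha-1-\kappa$. Note that $b>n$ and $\frac1p+\frac1b\le1$. Hence
$$\|\nabla\cdot R(t)(uB(v))\|_r\le Ct^{\theta-1}\|u\|_r\|v\|_p\qquad(p\le r<\infty).\tag{2.4}$$
Inserting $\|(1-P_\ell)e^{-\sigma A/2}\|_{p\to p}\le C\ell^\alpha/\sigma$ in (2.2), and using the moment $\nu=\kappa/\alpha-1$, we also get
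$$\|(1-P_\ell)\nabla\cdot R(t)(uB(v))\|_p\le Ct^{\theta-1}\min(1,\ell^\alpha t^{-\beta})\|u\|_p\|v\|_p.\tag{2.5}$$

### Local theory

We quote the following from [1, Theorems 4.3 and 5.1].

**(L)** *For $0\le\rho_0\in L^1\cap L^r$ with $p\le r<\infty$, equation (1.3) has a unique maximal solution in $C([0,T);L^1\cap L^r)$. It is nonnegative and conserves mass. If $T<\infty$, its $L^r$ norm is unbounded.*

**Proposition 2.1.** *Under the standing assumptions there is a unique maximal solution. It is nonnegative, lies in $C([0,T^*);L^1)$ and conserves mass. Moreover:*

1. *If $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|\rho(t)\|_p=\infty$.*
2. *If $\rho_0\in L^r$ with $p\le r<\infty$, then $\rho\in C([0,T^*);L^r)$.*
3. *The solutions with data $\min(\rho_0,j)$ converge to $\rho$ in $L^p$, locally uniformly on $(0,T^*)$.*

*Proof.* For $p_c>1$, existence and (1) follow from (L).

Let $p_c=1$. By (2.3) and density, $t^\theta\|S(t)\rho_0\|_p\to0$ as $t\to0$. By (2.4), the bilinear term is bounded in the norm $\sup_{t\le T}t^\theta\|\cdot\|_p$, uniformly in $T$. A contraction argument gives a local solution. The bounds $\|F(s)\|_1=o(s^{-\beta/2})$ and $\|\nabla R(t)\|_{1\to1}\le Ct^{\beta/2-1}$ give continuity in $L^1$, and integrating (1.3) gives conservation of mass. If $\|\rho(t)\|_p$ stays bounded as $t\uparrow T<\infty$, the part of (1.3) involving only $\rho_0$ and times $s<T$ is continuous from $(0,\infty)$ to $L^p$. A contraction in $C([T,T+\tau];L^p)$ then extends the solution. This proves (1).

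Next we prove stability, for any $p_c$. Let $\rho$ be a solution on $[0,T]$ and let $\rho'$ be another solution. Set
$$z(t)=t^\theta\|\rho(t)\|_p,\qquad d_0=\sup_{t\le T}t^\theta\|S(t)(\rho_0-\rho_0')\|_p,\qquad E(t)=\sup_{s\le t}e^{-\lambda s}s^\theta\|(\rho-\rho')(s)\|_p.$$
By (2.4), $E\le d_0+Cc_\lambda E+Ce^{\lambda T}E^2$, where
$$c_\lambda=\sup_{t\le T}\int_0^1(1-\sigma)^{\theta-1}\sigma^{-2\theta}z(t\sigma)e^{-\lambda t(1-\sigma)}d\sigma.$$
Since $z$ is bounded and $z(0+)=0$, we can fix $\lambda$ with $Cc_\lambda\le\frac12$. The function $E$ is continuous with $E(0+)=0$, so $E\le4d_0$ when $d_0$ is small. This proves uniqueness and, with (1), proves (3). Nonnegativity follows from (3) and (L). Finally, (2) follows from (L), (2.4) and the singular Gronwall inequality. ∎

### Weak formulation and local mass

Let $\phi$ and all its derivatives lie in $L^1\cap L^\infty$. The Mittag-Leffler series give $S\phi=\phi-g*(SA\phi)$ and $R\phi=g\phi-g*(RA\phi)$, with convolution in time. By (1.3) and Fubini's theorem,
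$$J_\phi=J_\phi(0)+g*L_\phi,\qquad J_\phi=\int\rho\phi,\qquad L_\phi=-\int\rho A\phi+\int F\cdot\nabla\phi.\tag{2.6}$$

Define the scale-invariant local mass
$$m(t,\ell)=\ell^{a-n}\sup_x\int_{D_\ell(x)}\rho(t).$$
Positivity, (2.1) and Hölder's inequality give
$$C^{-1}m(t,\ell)\le\ell^a\|P_\ell\rho(t)\|_\infty\le Cm(t,\ell),\qquad m(t,\ell)\le C\|\rho(t)\|_{p_c}.\tag{2.7}$$

## 3. A lemma on memory

Call $(J,L)$ a *pair* on $[0,t]$ if $L\in L^\infty(0,t)$ and $J=J(0)+g*L$. At negative times we set $J=J(0)$ and $L=0$. Direct integration gives
$$|J(s)-J(s')|\le C\|L\|_\infty|s-s'|^\beta.\tag{3.1}$$
For $h>0$ let
$$\pi_h(\tau)=\frac{\sin\pi\beta}{\pi}\,\frac{h^\beta}{\tau(\tau-h)^\beta}\,\mathbf 1_{\tau>h}.$$
This is a probability density, namely the classical first-passage law of the stable subordinator.

**Lemma 3.1.**

**(a)** *For every pair and every $h>0$,*
$$J(t)=\int_0^hg(\tau)L(t-\tau)\,d\tau+\int_h^\infty\pi_h(\tau)J(t-\tau)\,d\tau.\tag{3.2}$$

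**(b)** *If $J\ge0$ and $\Psi\ge0$ is smooth and concave on $[0,\infty)$, then*
$$\Psi(J(t))\ge\int_0^hg(\tau)\,(\Psi'(J)L)(t-\tau)\,d\tau.$$

**(c)** *Let $(J_j,L_j)$ be pairs on $[0,t_j]$ with $J_j\ge0$ and $\sup_j\|L_j\|_\infty<\infty$. Suppose that $J_j(t_j)\to0$, and that $|L_j(t_j-\tau)|\le\epsilon_j+C\tau^\beta$ for $\tau>0$, where $\epsilon_j\to0$. Then $J_j(t_j-\cdot)\to0$ locally uniformly on $[0,\infty)$.*

*Proof.* (a) For $\sigma>h$, the substitution $u=\frac{\sigma(\tau-h)}{h(\sigma-\tau)}$ gives
$$\int_h^\sigma\pi_h(\tau)g(\sigma-\tau)\,d\tau=g(\sigma)\,\frac{\sin\pi\beta}\pi\int_0^\infty\frac{u^{-\beta}}{1+u}\,du=g(\sigma).$$
By Fubini's theorem, the last term of (3.2) therefore equals $J(0)+\int_h^\infty g(\sigma)L(t-\sigma)\,d\sigma$.

(b) Mollify in time with a nonnegative kernel supported in $(0,\varepsilon)$. By dominated convergence it suffices to treat the resulting smooth pairs. A smooth function $u$ that is constant at negative times satisfies $u=u(0)+g*\partial^\beta u$, where
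$$\partial^\beta u(s)=\frac\beta{\Gamma(1-\beta)}\int_0^\infty\frac{u(s)-u(s-\tau)}{\tau^{1+\beta}}\,d\tau.$$
As in [2], concavity gives $\partial^\beta\Psi(J)\ge\Psi'(J)L$. Apply (3.2) to $\Psi(J)$ and drop the last term, which is nonnegative.

(c) Since $\pi_h(\tau)\ge ch^\beta\tau^{-1-\beta}$ for $\tau>h$, formula (3.2) gives, for $0<h<h_0$,
$$c\int_{h_0}^\infty J_j(t_j-\tau)\tau^{-1-\beta}d\tau\le h^{-\beta}J_j(t_j)+C(\epsilon_j+h^\beta).$$
Let $j\to\infty$ and then $h\to0$. The integral tends to zero for each $h_0>0$. The equicontinuity (3.1) finishes the proof. ∎

## 4. Reduction to non-concentration

**Proposition 4.1.** *Let $N$ be as in Theorem 1 and let $\epsilon>0$. There is $\delta=\delta(N,\epsilon)>0$ such that every solution with $\|\rho\|_{p_c}\le N$ on $[0,T)$ satisfies $m(t,\ell)\le\epsilon$ whenever $0<t<T$ and $\ell\le\delta t^{\beta/\alpha}$.*

We prove this in Sections 5 and 6. Together with the next lemma and Proposition 2.1, it gives Theorem 1.

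**Lemma 4.2.** *For every $N<\infty$ there is $\epsilon_0>0$ with the following property. Suppose $\|\rho\|_{p_c}\le N$ on $[0,T)$, $0<\delta\le\epsilon_0$, and $m(t,\delta t^{\beta/\alpha})\le\epsilon_0$ for all $t\in(0,T)$. Then $\|\rho(t)\|_p\le C\delta^{-\kappa}t^{-\theta}$ on $(0,T)$.*

*Proof.* Let $Z(t)=\delta^\kappa\sup_{s\le t}s^\theta\|\rho(s)\|_p$ and $\ell=\delta t^{\beta/\alpha}$, so that $\ell^\kappa=\delta^\kappa t^\theta$. Write $\rho=P_\ell\rho+(1-P_\ell)\rho$. Interpolation, (2.7) and (2.3) give
$$\ell^\kappa\|P_\ell\rho(t)\|_p+\ell^\kappa\|(1-P_\ell)S(t)\rho_0\|_p\le CN^{p_c/p}\epsilon_0^{1-p_c/p}+CN\epsilon_0^\kappa=:c_0.$$
By (2.5), the remaining Duhamel term, multiplied by $\ell^\kappa$, has $L^p$ norm at most
$$C\delta^{-\kappa}Z(t)^2\int_0^1\sigma^{\theta-1}\min(1,\delta^\alpha\sigma^{-\beta})(1-\sigma)^{-2\theta}d\sigma\le C_1Z(t)^2.$$
Here we used $\theta<\beta$, $2\theta<1$ and $\delta\le1$. Thus $Z\le c_0+C_1Z^2$. Choose $\epsilon_0\le1$ so that $4C_1c_0<1$. Since $Z$ is continuous and $Z(0+)=0$, it never reaches $1/(2C_1)$. ∎

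## 5. The mass-critical case

In this section $\alpha=2$ and $\gamma=a=n$. Constants may depend on an upper bound for the mass. For $\phi\in C_c^\infty$, symmetrization gives
$$L_\phi=\int\rho\Delta\phi-\frac\chi2\iint Q_\phi(x,y)\rho(x)\rho(y),\qquad Q_\phi=\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^2}.\tag{5.1}$$
Since $Q_\phi$ vanishes when both points lie outside $\operatorname{supp}\nabla\phi$,
$$|L_\phi|\le C\|\nabla^2\phi\|_\infty\int_{\operatorname{supp}\nabla\phi}\rho.\tag{5.2}$$
Fix $\zeta\in C_c^\infty(D_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $D_1$. Testing with $\zeta(\cdot/K)$ gives
$$\int_{|x|>2K}\rho(t)\le\int_{|x|>K}\rho_0+Ct^\beta K^{-2}.\tag{5.3}$$

By (3.1), (5.2) and (5.3), any solution on a bounded interval $[0,T)$ extends to a narrowly continuous curve of measures on $[0,T]$. We denote its endpoint by $\rho(T)$. Each $(J_\phi,L_\phi)$ is then a pair on $[0,T]$.

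**Lemma 5.1 (rigidity).** *Let $\rho_j$ be solutions on $[0,T_j)$ with uniformly bounded masses, where the $T_j$ are finite and $T_j\to\infty$. If $\rho_j(T_j)\to\mu\delta_0$ vaguely, then $\rho_j(T_j-\tau)\to\mu\delta_0$ vaguely for every $\tau\ge0$, and $\mu\in\{0,M_c\}$.*

*Proof.* We evaluate $J_\phi^j$ and $L_\phi^j$ at time $T_j-\tau$. Limits below are locally uniform in $\tau\ge0$.

*Step 1: no mass away from the origin.* Let $0\le\psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Choose $\tilde\psi\ge0$ in the same class with $\tilde\psi=1$ on $\operatorname{supp}\psi$. By (5.2) and (3.1),
$$|L^j_\psi(T_j-\tau)|\le CJ^j_{\tilde\psi}(T_j)+C\tau^\beta.$$
Lemma 3.1(c) gives $J^j_\psi\to0$. So the mass of every compact subset of $\mathbb R^n\setminus\{0\}$ tends to zero.

*Step 2: the mass at the origin is constant.* Step 1 and (5.2) give $L^j_\zeta\to0$. By (3.1), a subsequence of $J_\zeta^j(T_j-\cdot)$ converges to a bounded function $y$ with $y(0)=\mu$. Passing to the limit in (3.2) gives $y(\tau)=\int\pi_h(\sigma)y(\tau+\sigma)\,d\sigma$ for every $h>0$. Hence
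$$|y(\tau)-y(0)|\le\|y\|_\infty\|\pi_1(\cdot-\tau/h)-\pi_1\|_1\to0\qquad(h\to\infty).$$
Every subsequential limit is therefore the constant $\mu$. This proves the first assertion.

*Step 3: the value of $\mu$.* Take $\phi=|x|^2\zeta$. The functions $J_\phi^j$ are uniformly bounded, and they tend to zero by Step 1. Also $\int\rho_j\Delta\phi\to2n\mu$.

The kernel $Q_\phi$ is bounded and equals $2$ on $D_1\times D_1$. For $K\ge4$, it is $O(1/K)$ when either point lies outside $D_K$. For fixed $K$, pairs with a point in $D_K\setminus D_1$ contribute $o(1)$ by Step 1. Letting $j\to\infty$ and then $K\to\infty$ in (5.1) gives
$$L^j_\phi\to2n\mu-\chi\mu^2.$$
Formula (3.2) with $t=T_j$ and $h=1$ now gives $2n\mu-\chi\mu^2=0$. ∎

### Proof of Proposition 4.1 when $p_c=1$

Suppose it fails. After scaling and translation, there are solutions $\rho_j$ of mass at most $N<M_c$ and radii $\ell_j\to0$ with $\int_{D_{\ell_j}}\rho_j(1)>\epsilon$. A subsequence of $\rho_j(1)$ converges vaguely to a measure $\nu$, and $\mu:=\nu(\{0\})\in[\epsilon,N]$.

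The images of $\nu$ under $x\mapsto kx$ converge vaguely to $\mu\delta_0$ as $k\to\infty$. A diagonal choice gives indices $j_k$ such that the solutions $k^{-n}\rho_{j_k}(k^{-2/\beta}t,x/k)$, evaluated at $T_k=k^{2/\beta}$, converge vaguely to $\mu\delta_0$. Since $0<\mu<M_c$, this contradicts Lemma 5.1. ∎

### Proof of Theorem 3

Let $T=T^*<\infty$, and let $\Sigma$ be the set of atoms of $\rho(T)$. Narrow continuity gives
$$\limsup_j\rho(t_j)(D_{\ell_j}(x_j))\le\rho(t)(\{x\})\quad\text{if }t_j\to t,\ x_j\to x,\ \ell_j\to0.\tag{5.4}$$

*There is an atom.* Suppose $\Sigma=\emptyset$. Then (5.3), (5.4) and compactness of $[0,T]$ give $\sup_{t<T}m(t,\ell)\to0$ as $\ell\to0$. Lemma 4.2 then bounds $\|\rho(t)\|_p$ near $T$, which is a contradiction.

*Quantization and rate.* Let $x_i\in\Sigma$, $t_j\uparrow T$ and $\ell_j=(T-t_j)^{\beta/2}$. Apply Lemma 5.1 to $\ell_j^n\rho(\ell_j^{2/\beta}t,x_i+\ell_jx)$. It shows that $\rho(T)(\{x_i\})=M_c$, so $\Sigma$ is finite. With $\tau=1$ it also shows that
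$$\ell_j^n\rho(t_j,x_i+\ell_j\,\cdot)\to M_c\delta_0.$$
No subsequence of these functions is bounded in $L^r$ for $r>1$. This is the asserted rate.

*The remainder is nonzero.* Suppose $\rho(T)$ is supported in $\Sigma$. Repeat Step 1 of Lemma 5.1 for the constant sequence $\rho_j=\rho$, with $\psi$ supported away from $\Sigma$. That step does not use $T_j\to\infty$, and it gives $\int\psi\rho_0=0$. Thus $\rho_0=0$, contradicting $T<\infty$.

*The remainder is absolutely continuous.* Let $x_0\notin\Sigma$ and $\epsilon>0$. By (5.4), there is a ball $U$ about $x_0$ with $\int_U\rho(t)\le\epsilon$ for all $t<T$. Choose $\xi\in C_c^\infty(U)$ with $0\le\xi\le1$ and $\xi=1$ near $x_0$. Put $u=\xi\rho$, $v=\xi^2\rho$ and $r=\frac n{n-1}$.

We have $L_{\xi^2\phi}=\int v\Delta\phi+\langle\Phi,\phi\rangle$, where
$$\langle\Phi,\phi\rangle=\int\rho\,\big(2\nabla(\xi^2)\cdot\nabla\phi+\phi\Delta(\xi^2)\big)+\int\phi\,F\cdot\nabla(\xi^2)+\int\xi^2F\cdot\nabla\phi.$$
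Taking $\phi$ to be a Fourier mode and solving the resulting scalar Volterra equation gives
$$v(t)=S(t)v(0)+\int_0^tR(t-s)\Phi(s)\,ds.\tag{5.5}$$

Let $\|\Phi\|_*=\sup\{|\langle\Phi,\phi\rangle|:\|\phi\|_{W^{1,\infty}}\le1\}$. The first two terms of $\Phi$ contribute at most $C_\xi$ to this norm, the second by symmetrization. Also $|\xi B(\rho)-B(u)|\le\chi M\|\nabla\xi\|_\infty$. Hence
$$\|\Phi\|_*\le C_\xi+\|uB(u)\|_1\le C_\xi+C\|\rho\|_p^2.\tag{5.6}$$
Now write $u=(\rho\mathbf 1_U)^{1/2}v^{1/2}$. O'Neil's inequalities in Lorentz spaces [16], namely $L^2\cdot L^{2r,\infty}\subset L^{p,2}$ and $L^{n,\infty}*L^{p,2}\subset L^{2n,2}=(L^{p,2})'$, give
$$\|uB(u)\|_1\le C\|u\|_{L^{p,2}}^2\le C\epsilon\|v\|_{L^{r,\infty}}.\tag{5.7}$$

By (2.3) and duality, $\|R(t)\Phi\|_{r'}\le C_Tt^{-1+\beta(1-e_{r'})/2}\|\Phi\|_*$ for $t\le T$ and any exponent $r'$ with $e_{r'}<3$. Let $t\ge T/2$. By (5.6), the initial term of (5.5) and the integral over $s<T/4$ are bounded in $L^r$, uniformly in $t$.

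Let $Y$ be the remaining integral and put $X=\sup_{T/4\le s\le t}\|\Phi(s)\|_*$. Split $Y$ at $t-s=h$. Estimate the recent part in $L^1$ and the older part in $L^{r_1}$, where $r_1=\frac{2n}{2n-3}$. This gives
$$|\{|Y|>\lambda\}|\le C_TXh^{\beta/2}/\lambda+(C_TXh^{-\beta/4}/\lambda)^{r_1}.$$
The choice $h^{\beta/2}=(X/\lambda)^{1/(n-1)}$ yields $\|Y\|_{L^{r,\infty}}\le C_TX$.

Therefore $V(t)=\sup_{T/2\le s\le t}\|v(s)\|_{L^{r,\infty}}$ is finite by (5.6), and (5.7) gives
$$V(t)\le C_{\xi,\rho}+C_T\epsilon V(t),$$
where $C_T$ does not depend on $\xi$. For small $\epsilon$, $V$ is bounded on $[T/2,T)$. Since $1<p<r$, $\rho(t)$ stays bounded in $L^p$ near $x_0$. So $\rho(T)$ is absolutely continuous there. ∎

### Proof of Theorem 2

If $T^*<\infty$, Theorem 3 gives $M=kM_c+\int f>M_c$.

Conversely, suppose $M>M_c$ and $T^*=\infty$. Let $\phi_K=|x|^2\zeta(x/K)$, whose Hessian is bounded uniformly in $K$. By (5.1) and (5.3),
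$$L_{\phi_K}(t)\le2nM-\chi M^2+C\int_{|x|>K/2}\rho_0+Ct^\beta K^{-2}.$$
So there are $c,\delta>0$ such that $L_{\phi_K}(t)\le-c$ for all large $K$ and $t^\beta\le\delta K^2$. At $t^\beta=\delta K^2$, (2.6) gives
$$0\le K^{-2}\int\phi_K\rho_0-\frac{c\delta}{\Gamma(1+\beta)}.$$
The first term tends to zero as $K\to\infty$, by dominated convergence. This is a contradiction.

Now let $M<M_c$. By scaling, it suffices to bound $\|\rho(1)\|_r$ in terms of $M$ and $r$. Theorem 1 gives $\|F(s)\|_1\le Cs^{-\beta/2}$. When $e_r<2$, (2.3) bounds the initial term of (1.3) and the integral over $(0,\frac12)$. It also bounds the integral over $(\frac12,1)$ when $e_r<1$. This proves the estimate for $e_r<1$.

By this estimate and HLS, $F$ is bounded on $[\frac12,1]$ in every $L^{r_1}$ with $e_{r_1}<1$. Given $1\le e_r<2$, choose $e_{r_1}\in(e_r-1,1)$ and apply (2.3) from $L^{r_1}$ to $L^r$. This proves the upper bound in the remaining cases.

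Finally, by (5.3), half the mass lies in $D_{Ct^{\beta/2}}$ for large $t$. Hölder's inequality gives the lower bound. ∎

## 6. The case $p_c>1$

It remains to prove Proposition 4.1 when $a<n$. All solutions in this section satisfy $\|\rho\|_{p_c}\le N$ on $[0,T)$, and all times are less than $T$. Constants may depend on $N$ but not on the solution. In particular, $m\le C$.

Let $q=\frac{2n}{n+\gamma}\in[1,p_c)$ and $I(t,z)=\|\rho(t)\|^2_{L^q(D_1(z))}$. Interpolation between $L^1$ and $L^{p_c}$ gives
$$I(t,z)\le Cm(t,1)^{1+\frac{2-\alpha}{n-a}}.\tag{6.1}$$

**Lemma 6.1.** *Let $\eta=(\alpha-1)/a$. If $|\nabla\phi|+|\nabla^2\phi|\le\langle x-x_0\rangle^{-n-1}$, then*
$$\Big|\int F(t)\cdot\nabla\phi\Big|\le C\int\frac{I(t,z)}{\langle z-x_0\rangle^{n+1}}\,dz+Cm(t,1)^{1+\eta}\le Cm(t,1).\tag{6.2}$$

*Proof.* Write the left side as a double integral, and let $m=m(t,1)$. After symmetrization, the region $|x-y|<1$ contributes at most
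$$C\iint_{|x-y|<1}\langle x-x_0\rangle^{-n-1}|x-y|^{\gamma-n}\rho(x)\rho(y).$$
For each such pair, the set of $z$ with $x,y\in D_1(z)$ has measure at least $|D_{1/2}|$. Applying HLS on $D_1(z)$, which is trivial if $\gamma=n$, gives the first term of (6.2).

For $K\ge1$, sum over unit cubes within distance $K$ of $x$ and use Hölder's inequality beyond. This gives
$$\int_{|x-y|\ge1}|x-y|^{\gamma-1-n}\rho(y)\,dy\le C(mK^{\gamma-1}+K^{1-\alpha}).\tag{6.3}$$
With $K=\max(1,m^{-1/a})$, the right side is at most $Cm^\eta$. Since $\int\rho|\nabla\phi|\le Cm$, we obtain the second term. The last inequality of (6.2) follows from (6.1). ∎

By (2.1) and scaling, it follows that
$$\|\nabla\cdot P_\ell F(t)\|_\infty\le C\ell^{-a-\alpha}m(t,\ell).\tag{6.4}$$

**Lemma 6.2 (smallness propagates backward).** *For $\epsilon,H>0$ there is $\epsilon'>0$ such that $t>H$ and $m(t,1)\le\epsilon'$ imply $m(s,1)\le\epsilon$ for all $s\in[t-H,t]$.*

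*Proof.* For $\phi=G(\cdot-x)$, (2.1) and (6.2) give $|L_\phi(s)|\le Cm(s,1)\le C$, uniformly in $x$. By (3.1) and (2.7),
$$|L_\phi(t-\tau)|\le Cm(t-\tau,1)\le Cm(t,1)+C\tau^\beta\qquad(0<\tau<t).$$
If the lemma fails, there are solutions $\rho_j$, times $t_j$, points $x_j$ and $\tau_j\in[0,H]$ such that $m_j(t_j,1)\to0$ while $\int_{D_1(x_j)}\rho_j(t_j-\tau_j)>\epsilon$. This contradicts Lemma 3.1(c), applied with $\phi=G(\cdot-x_j)$. ∎

When $\alpha=2$, estimate (6.1) is only linear in $m$. The next lemma recovers a gain after averaging in time.

**Lemma 6.3.** *For each $H>0$ there is a function $\vartheta_H$, with $\vartheta_H(\epsilon)\to0$ as $\epsilon\to0$, such that the following holds. If $t>H$ and $m(s,1)\le\epsilon$ on $[t-H,t]$, then*
$$\sup_z\int_0^Hg(\sigma)I(t-\sigma,z)\,d\sigma\le\epsilon\,\vartheta_H(\epsilon).$$

*Proof.* For $\alpha<2$ this follows from (6.1). Let $\alpha=2$, so that $a=\gamma<n$. Take $z=0$ and $\epsilon<1$, and let $\zeta$ be the cutoff of Section 5. Define
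$$\delta=\epsilon^{1/(n-\gamma)},\qquad h=\delta^{1-\gamma},\qquad w=\log\Big(1+\frac\rho h\Big),\qquad u=\frac\rho{h+\rho},\qquad V=uB(\rho).$$
Then $u\le\min(1,w)$ and $\max(w,w^2)\le\rho/h$. On $[t-H,t]$ we have $\int_{D_2}\rho/h\le C\delta^{n-1}$. Put $\mathcal D=\|\nabla(\zeta w)\|_2^2$.

*Step 1: a logarithmic inequality.* We claim that
$$\frac14\int_0^Hg(\sigma)\mathcal D(t-\sigma)\,d\sigma\le\int\zeta^2w(t)+\int_0^Hg(\sigma)\Big[\frac12\int\zeta^2|V|^2+C\int_{D_2}\Big(\frac\rho h+|V|\Big)\Big](t-\sigma)\,d\sigma.\tag{6.5}$$
For a smooth function $\rho\ge0$ and a smooth field $F$, with $V=F/(h+\rho)$, integration by parts gives
$$\begin{aligned}\int\zeta^2\frac{\Delta\rho-\nabla\cdot F}{h+\rho}&=\int\Big(\zeta^2|\nabla w|^2+w\Delta(\zeta^2)-\zeta^2V\cdot\nabla w+V\cdot\nabla(\zeta^2)\Big)\\&\ge\frac14\mathcal D-\frac12\int\zeta^2|V|^2-C\int_{D_2}\Big(\frac\rho h+|V|\Big).\end{aligned}$$
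By (2.6), $(P_\ell\rho,\ \Delta P_\ell\rho-\nabla\cdot P_\ell F)$ is a pair at each $x$. Apply Lemma 3.1(b) on a window of length $H$ with $\Psi=\log(1+\cdot/h)$, multiply by $\zeta^2$ and integrate in $x$. This proves (6.5) with $(P_\ell\rho,P_\ell F)$ in place of $(\rho,F)$.

If $\rho_0$ is bounded, Proposition 2.1(2) gives $F\in C([0,t];L^2)$. We can then let $\ell\to0$, using lower semicontinuity and Fatou's lemma on the left. For general data, pass to the limit in the same way using Proposition 2.1(3). The fields $V$ converge in $L^2(D_2)$ because $0\le u\le1$ and the fields $B(\rho)$ converge in $L^b$, where $b>2$.

*Step 2: estimating the drift.* HLS gives $\|B(\rho)\|_n\le C$. Hence
$$\int_{D_2}|V|\le C\Big(\int_{D_2}u\Big)^{(n-1)/n}\le C\delta^{(n-1)^2/n}\le C\delta^{n-2}.$$
We also claim that
$$\int\zeta^2|V|^2\le\tfrac14\mathcal D+C\delta^{n-2}.\tag{6.6}$$
For $n=2$ this follows from $\|B(\rho)\|_2\le C$.

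Let $n\ge3$ and put $B'=B(\rho\mathbf 1_{D_3})$. By (6.3), $B(\rho)-B'$ is bounded on $D_2$, so it contributes at most $C\delta^{n-1}$. Choose $r\in(1,p_c)$ so close to $p_c$ that the exponent $s$ defined by $n/s=n/r-\gamma+1$ lies in $(2,n)$. By HLS and interpolation,
$$\|B'\|_s\le C\|\rho\|_{L^r(D_3)}\le C\delta^{n/r-\gamma}=C\delta^{n/s-1}.$$
Let $\mu=\frac{n(s-2)}{s(n-2)}\in(0,1)$. Since $\zeta u\le(\zeta w)^\mu$, the Hölder and Sobolev inequalities give
$$\int\zeta^2u^2|B'|^2\le\|B'\|_s^2\,\|\zeta w\|_{2n/(n-2)}^{2\mu}\le C(\delta^{n-2})^{1-\mu}\mathcal D^\mu.$$
Young's inequality proves (6.6). The right side of (6.5) is finite, so we may absorb the $\mathcal D$ term and obtain
$$\int_0^Hg(\sigma)\mathcal D(t-\sigma)\,d\sigma\le C_H\delta^{n-2}.\tag{6.7}$$

*Step 3: conclusion.* Fix $K>1$. By (6.7), the times at which $\mathcal D>K\delta^{n-2}$ have $g\,d\sigma$-measure at most $C_H/K$. By (6.1), they contribute at most $C_H\epsilon/K$.

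At any other time, let $E=\{x\in D_1:\rho>\delta^{1/2-\gamma}\}$. On $E$ we have $w\ge\frac12\log\frac1\delta$. Sobolev's inequality for $n\ge3$, and Trudinger's inequality for $n=2$, give respectively
$$|E|^{1-2/n}\le\frac{CK\delta^{n-2}}{\log^2(1/\delta)},\qquad|E|\le C\exp\Big(-\frac cK\log^2\frac1\delta\Big).$$
In both cases $|E|=o(\delta^n)$ as $\delta\to0$, uniformly for fixed $K$. Therefore
$$\|\rho\|_{L^q(E)}^2\le N^2|E|^{1-\gamma/n}=o(\epsilon),$$
$$\|\rho\|_{L^q(D_1\setminus E)}^2\le\epsilon^{1+\gamma/n}\delta^{(1/2-\gamma)(1-\gamma/n)}=\epsilon^{1+1/(2n)}.$$
The integral in the lemma is thus at most $\epsilon\,(C_H/K+o(1))$. Since $K$ is arbitrary, the lemma follows. ∎

**Lemma 6.4 (improvement of smallness).** *For every sufficiently small $\epsilon>0$ there is $\Lambda\ge2$ with the following property. If $t>\Lambda$ and $m\le\epsilon$ on $[t-\Lambda,t]\times[1,\Lambda]$, then $m(t,1)\le2^{-n}\epsilon$.*

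*Proof.* Put $\lambda(\sigma,\tau)=(1+\tau\sigma^\beta)^{1/\alpha}$. By (1.3) and (2.2),
$$P_1\rho(t)=\int_0^\infty W(\tau)P_{\lambda(t,\tau)}\rho_0\,d\tau-\int_0^t\!\!\int_0^\infty\beta\sigma^{\beta-1}\tau W(\tau)\,\nabla\cdot P_{\lambda(\sigma,\tau)}F(t-\sigma)\,d\tau\,d\sigma.$$
The first term is bounded by $C\omega_0(\Lambda)$, where $\omega_0(\Lambda)=\int W(\tau)\lambda(\Lambda,\tau)^{-a}d\tau\to0$ as $\Lambda\to\infty$.

The measure $d\Pi=\beta\sigma^{\beta-1}\tau W(\tau)\lambda^{-a-\alpha}d\tau\,d\sigma$ on $(0,\infty)^2$ has finite mass $\alpha/a$. Let $\Omega_H=\{\sigma\le H,\ \lambda\le H\}$ and $\omega(H)=\Pi(\Omega_H^c)$, so that $\omega(H)\to0$ as $H\to\infty$. Take $1\le H\le\Lambda$. By (6.4), the region outside $\Omega_\Lambda$ contributes at most $C\omega(\Lambda)$, and $\Omega_\Lambda\setminus\Omega_H$ contributes at most $C\omega(H)\epsilon$.

For $\lambda\ge1$, (2.1) gives $|\nabla G_\lambda|+|\nabla^2G_\lambda|\le C\langle x\rangle^{-n-1}$. On $\Omega_H$ we may therefore apply the first inequality of (6.2) at a fixed point $x_0$. Integrating in $\tau$ produces the weight $g(\sigma)$. By Fubini's theorem and Lemma 6.3, this region contributes at most $C\epsilon\vartheta_H(\epsilon)+C_H\epsilon^{1+\eta}$.

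By (2.7), we conclude that
$$m(t,1)\le C\omega(H)\epsilon+\big(C\vartheta_H(\epsilon)+C_H\epsilon^\eta\big)\epsilon+C\big(\omega(\Lambda)+\omega_0(\Lambda)\big).$$
Choose first $H$ large, then $\epsilon$ small, and then $\Lambda$ large. ∎

### Proof of Proposition 4.1 when $p_c>1$

We may assume that $\epsilon$ is small. Take $\Lambda$ from Lemma 6.4 and put
$$\ell_k=2^{-k},\qquad h_k=\Lambda\sum_{i\ge k}\ell_i^{\alpha/\beta}.$$

*One good scale controls all smaller scales.* Suppose $t>h_0$ and $m(t,1)\le\epsilon'$. We show that, if $\epsilon'=\epsilon'(N,\epsilon)$ is small enough, then for every $k\ge0$
$$m\le2^{-n}\epsilon\quad\text{on }[t-h_k,t]\times[\ell_k,\Lambda].\tag{6.8}$$
For $k=0$ this follows from Lemma 6.2 and the covering bound $m(s,\ell)\le C\ell^am(s,1)$, valid for $\ell\ge1$.

Assume (6.8) for some $k$. Since $m(s,\ell)\le2^nm(s,\ell_k)$ for $\ell\in[\ell_{k+1},\ell_k]$, we have $m\le\epsilon$ on $[t-h_k,t]\times[\ell_{k+1},\Lambda]$. If $\ell\in[\ell_{k+1},\ell_k]$ and $s\in[t-h_{k+1},t]$, then
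$$s-\Lambda\ell^{\alpha/\beta}\ge t-h_k>0.$$
Lemma 6.4, applied to the solution rescaled by $\ell$, gives $m(s,\ell)\le2^{-n}\epsilon$. This proves (6.8) for $k+1$.

After rescaling, we have shown the following. If $m(t,\bar\ell)\le\epsilon'$ for some $\bar\ell<(t/h_0)^{\beta/\alpha}$, then $m(t,\ell)\le\epsilon$ for all $\ell\le\bar\ell$.

*A good scale exists.* Let $\rho^*$ be the decreasing rearrangement of $\rho(t)$. Then $m(t,\ell)\le\ell^{a-n}\int_0^{|D_\ell|}\rho^*$. Since $p_c>1$, Hardy's inequality gives
$$\int_0^\infty m(t,\ell)^{p_c}\,\frac{d\ell}\ell\le CN^{p_c}.$$
Choose $\delta>0$ so that $(\epsilon')^{p_c}\log(h_0^{-\beta/\alpha}/\delta)>CN^{p_c}$. Then some $\bar\ell$ with $\delta t^{\beta/\alpha}<\bar\ell<(t/h_0)^{\beta/\alpha}$ satisfies $m(t,\bar\ell)\le\epsilon'$. This proves Proposition 4.1 and completes the proof of Theorem 1. ∎
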